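# A short proof of global stability for wave–Klein–Gordon systems with mixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved small-data global existence and decay for a wave equation and a Klein–Gordon equation in 3+1 dimensions, coupled by arbitrary bilinear terms in $(u,\partial u)$ and $(v,\partial v)$. We give a short proof that uses only the ordinary energy inequality and Sobolev embedding. By Green's identity, the source of the wave equation is a divergence up to a cubic remainder. One integration along rays turns that remainder into a divergence as well. The proof also lowers the required regularity of the data from $H^8\times H^7$ to $H^5\times H^4$.

## 1. Introduction

Let $P=\partial_t^2-\Delta=-\Box$ on $\mathbb R^{1+3}$. Write $D^kf$ for the list of all spacetime derivatives of $f$ of order **at most** $k$. In particular, $Df=(f,\partial_0f,\dots,\partial_3f)$. We consider

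$$
\begin{gathered}
Pu=B_0(Du,Dv),\qquad (P+1)v=B_1(Du,Dv),\\
(u,\partial_tu,v,\partial_tv)|_{t=2}=(u_0,u_1,v_0,v_1),
\end{gathered}\tag{1}
$$

where $B_0,B_1$ are arbitrary constant bilinear forms on $\mathbb R^5$. Thus each equation may contain all the terms $uv$, $u\,\partial_\alpha v$, $v\,\partial_\alpha u$ and $\partial_\alpha u\,\partial_\beta v$. Put

$$K=\{(t,x):t\ge2,\ |x|\le t-1\}.$$

**Theorem.** *There are constants $\varepsilon_0,C>0$, depending only on $B_0,B_1$, with the following property. Let $N\ge4$ be an integer. Let $u_0,v_0\in H^{N+1}(\mathbb R^3)$ and $u_1,v_1\in H^N(\mathbb R^3)$ be supported in $\{|x|\le1\}$, and suppose that*

$$\varepsilon:=\|(u_0,v_0)\|_{H^5}+\|(u_1,v_1)\|_{H^4}\le\varepsilon_0 .$$

*Then (1) has a unique solution in $C([2,\infty);H^{N+1})\cap C^1([2,\infty);H^N)$. The solution is supported in $K$, where it satisfies*

$$|Du|\le C\varepsilon\,t^{-1}(t-|x|)^{-1/2},\qquad |Dv|\le C\varepsilon\,t^{-3/2}.\tag{2}$$

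### Previous results

The difficulty is that the nonlinearities contain $u$ itself, while the wave energy controls only its derivatives.

Katayama [5] allowed undifferentiated wave components when their sources are in divergence form. LeFloch and Ma [7] raised the question of general couplings $uv$ and $u\,\partial v$. Dong and Wyatt [3] treated the model $Pu=uv+u\partial_tv$, $(P+1)v=uv$ for $N\ge8$.

Dong [1, Theorem 1.1] settled the full system (1), with the decay rates (2) for $u$ and $v$, for data small in $H^{N+1}\times H^N$ with $N\ge7$. His proof is the simplest one I know of for the full system. It uses:

- the normal form $u+B_0(Du,Dv)$, following Tsutsumi [10];
- estimates for the resulting null forms, using the scaling vector field;
- the hyperboloidal conformal energy of Ma and Huang [8], together with Hardy's inequality;
- five bootstrap bounds, spread over four orders of differentiation.

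Zhang [11] later allowed non-compactly supported data and proved scattering, for $N\ge9$ and with no $\partial v$ in $B_1$. That proof also uses the normal form and conformal energies.

### What is new

The theorem above contains Dong's theorem and needs three fewer derivatives. The main contribution is the proof, which uses none of the four ingredients just listed. They are replaced by two observations.

1. The product of a wave field and a Klein–Gordon field is a spacetime divergence plus a cubic term. This is Green's identity (12).
2. The cubic term is also a divergence, of a vector field that is small enough for the ordinary energy inequality (Lemma 3).

Hence $u$ is a sum of first derivatives of waves of bounded energy, and it obeys the same bounds as $\partial u$. We work in a norm that has a product inequality, so the whole nonlinear analysis is one short estimate (Proposition 4).

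The hyperboloidal framework is due to Klainerman [6]; see also [4, 7]. Writing a wave with a divergence source as a sum of derivatives is the device used in [5] and [3]. A related rewriting of a null form is used in two dimensions by Dong, Ma and Yuan [2]. The integral along rays is the one from the Poincaré lemma. To my knowledge, the reduction of (1) to divergence form given here is new.

We take for granted the Euclidean Sobolev inequalities, the basic theory of linear wave and Klein–Gordon equations, and the local existence theorem stated in Section 5. Everything else is proved.

## 2. Notation and two standard inequalities

Let $\mathcal C$ be the space of smooth functions on $\mathbb R^{1+3}$ supported in $K$. By finite speed of propagation, for $F\in\mathcal C$ and $m\in\{0,1\}$ the equation $(P+m)\phi=F$ has exactly one solution $\phi\in\mathcal C$.

Set $s=\sqrt{t^2-|x|^2}$ and $\rho=s/t$. Since $t-|x|\ge1$ on $K$,

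$$1\le s\le t\le s^2\qquad\text{on }K.\tag{3}$$

Let $\Sigma_s$ be the hyperboloid $t=\sqrt{s^2+|x|^2}$, with the measure $dx$. Its intersection with $K$ is compact, and is empty for $s\le1$. The boosts $L_i=t\partial_i+x^i\partial_t$ are tangent to $\Sigma_s$. They commute with $P$ and with dilations, and $[L_i,\partial_\alpha]$ is a constant linear combination of the $\partial_\beta$. Define

$$\|f\|_s=\sum_{|A|\le2}\|L^Af\|_{L^2(\Sigma_s)},$$

where $L^A$ runs over all products of at most two boosts. The norm of a list is the sum of the norms of its entries.

We have $L_is=0$, $L_it=x^i$ and $L_ix^j=t\delta_{ij}$. So a weight $\omega=s^pt^q$ satisfies $|L^A\omega|\lesssim\omega$, and the Leibniz rule gives

$$\|\omega f\|_s\simeq\sum_{|A|\le2}\|\omega L^Af\|_{L^2(\Sigma_s)}\qquad(f\in\mathcal C).\tag{4}$$

Consequently, an inequality between two such weights on $K$ may be used inside $\|\cdot\|_s$. In the same way, $\|x^if\|_s\lesssim\|tf\|_s$.

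**Lemma 1 (energy).** *For $\phi\in\mathcal C$, $m\in\{0,1\}$ and $s\ge1$,*

$$\|\rho\,\partial\phi\|_s+m\|\phi\|_s\lesssim\int_1^s\|(P+m)\phi\|_\sigma\,d\sigma .$$

*Proof.* Let $F=(P+m)\phi$. Integrate the identity

$$\partial_t\big(\phi_t^2+|\nabla\phi|^2+m\phi^2\big)-2\operatorname{div}(\phi_t\nabla\phi)=2F\phi_t$$

over the region below $\Sigma_s$, using $dt\,dx=\rho\,d\sigma\,dx$. This gives

$$E(s):=\int_{\Sigma_s}\Big((\rho\phi_t)^2+\big|\nabla\phi+\tfrac xt\phi_t\big|^2+m\phi^2\Big)dx=2\int_1^s\!\!\int_{\Sigma_\sigma}F\rho\phi_t\,dx\,d\sigma .$$

Hence $E'\le2E^{1/2}\|F\|_{L^2(\Sigma_s)}$, and so $E(s)^{1/2}\le\int_1^s\|F\|_{L^2(\Sigma_\sigma)}\,d\sigma$. The integrand of $E$ controls $\rho^2|\partial\phi|^2+m\phi^2$. Apply this to each $L^A\phi$, commute $\partial$ with $L^A$, and use (4). ∎

**Lemma 2 (Sobolev).** *For $f,g\in\mathcal C$,*

$$\sup_{\Sigma_s}t^{3/2}|f|\lesssim\|f\|_s,\qquad \|t^{3/2}fg\|_s\lesssim\|f\|_s\|g\|_s .$$

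*Proof.* In this proof, regard $f$, $g$ and $t$ as functions of $x$ on $\Sigma_s$. Then $L_i=t\,\partial/\partial x^i$ and $|\nabla t|\le1$, so

$$|f|+t|\nabla f|+t^2|\nabla^2f|\lesssim\sum_{|A|\le2}|L^Af|.$$

On the ball with centre $x_0$ and radius $t(x_0)/2$ we have $t\simeq t(x_0)$. The embedding $H^2\subset L^\infty$, rescaled to this ball, gives the first inequality.

Next, put $\phi=L_if$. Hölder's inequality and the embedding $\dot H^1\subset L^6$ give

$$\|t^{3/4}\phi\|_{L^4}^4\le\|t\phi\|_{L^6}^3\|\phi\|_{L^2}\lesssim\|\nabla(t\phi)\|_{L^2}^3\|\phi\|_{L^2}\lesssim\|f\|_s^4 .$$

For $|A|\le2$, each term of $L^A(fg)$ either has an undifferentiated factor or has the form $L_if\,L_jg$. Use the $L^\infty$ bound in the first case and the $L^4$ bound in the second, and conclude by (4). ∎

By (3), we have $t^{3/2}\rho=st^{1/2}\ge\max(s^{3/2},t)$ and $t^{3/2}\rho^2=s^2t^{-1/2}\ge s$. Lemma 2, applied to the pairs $(\rho f,g)$ and $(\rho f,\rho g)$, therefore yields

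$$\|fg\|_s\lesssim s^{-3/2}\|\rho f\|_s\|g\|_s,\tag{5}$$

$$\|tfg\|_s\lesssim\|\rho f\|_s\|g\|_s,\tag{6}$$

$$\|fg\|_s\lesssim s^{-1}\|\rho f\|_s\|\rho g\|_s.\tag{7}$$

## 3. The undifferentiated wave

Repeated Greek indices are summed from $0$ to $3$.

**Lemma 3.** *If $u,J^\alpha,R\in\mathcal C$ and $Pu=\partial_\alpha J^\alpha+R$, then*

$$\sup_{s\ge1}\|\rho u\|_s\lesssim\int_1^\infty\big(\|J\|_s+\|tR\|_s\big)\,ds .$$

*Proof.* Write $X=(t,x)$ and define

$$G^\alpha(X)=X^\alpha\int_0^1\lambda^3R(\lambda X)\,d\lambda .$$

If $\lambda X\in K$ and $0<\lambda\le1$, then $X\in K$. Hence $G^\alpha\in\mathcal C$. Moreover,

$$\partial_\alpha G^\alpha=\int_0^1\frac{d}{d\lambda}\big(\lambda^4R(\lambda X)\big)\,d\lambda=R .$$

To estimate $G$, write $G^\alpha(X)=\int_0^1\lambda^2R^\alpha(\lambda X)\,d\lambda$, where $R^\alpha=X^\alpha R$ satisfies $\|R^\alpha\|_s\lesssim\|tR\|_s$. Boosts commute with dilations, so $\|f(\lambda\,\cdot)\|_s=\lambda^{-3/2}\|f\|_{\lambda s}$. Therefore

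$$\|G\|_s\lesssim\int_0^1\lambda^{1/2}\|tR\|_{\lambda s}\,d\lambda=s^{-3/2}\int_1^s\sigma^{1/2}\|tR\|_\sigma\,d\sigma .$$

Since $\int_\sigma^\infty s^{-3/2}\,ds=2\sigma^{-1/2}$, Fubini's theorem gives

$$\int_1^\infty\|G\|_s\,ds\lesssim\int_1^\infty\|tR\|_s\,ds.$$

Now let $\phi^\alpha\in\mathcal C$ solve $P\phi^\alpha=J^\alpha+G^\alpha$. By uniqueness, $u=\partial_\alpha\phi^\alpha$. Apply Lemma 1 to each $\phi^\alpha$. ∎

## 4. The nonlinear estimate

For $F,u,v\in\mathcal C$, define

$$[F]=\int_1^\infty\|DF\|_s\,ds+\sup_{S\ge1}S^{-1/4}\int_1^S\|D^2F\|_s\,ds,$$

$$M(u,v)=[Pu]+[(P+1)v]+\sup_{s\ge1}\|\rho u\|_s .$$

Apply Lemma 1 to the entries of $Du,Dv$, and then to those of $D^2u,D^2v$. With $M=M(u,v)$, this gives

$$\|\rho D^2u\|_s+\|Dv\|_s\lesssim M,\tag{8}$$

$$\|\rho D^3u\|_s+\|\rho D^3v\|_s+\|D^2v\|_s\lesssim Ms^{1/4}.\tag{9}$$

Here the entry $\rho u$ is bounded by the definition of $M$, and the entry $\rho v$ by using $\rho\le1$.

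**Proposition 4.** *Let $u,v,h_0,h_1\in\mathcal C$, with $h=(h_0,h_1)$ vanishing for $t\ge4$. Let $U,V\in\mathcal C$ solve*

$$PU=B_0(Du,Dv)+h_0,\qquad(P+1)V=B_1(Du,Dv)+h_1 .\tag{10}$$

*Then $M(U,V)\lesssim M(u,v)^2+\|h\|_{H^4(\mathbb R^4)}$.*

*Proof.* We may assume that $M=M(u,v)$ is finite. Each $B_m(Du,Dv)$ is a linear combination of products $fg$, where $f$ is an entry of $Du$ and $g$ is an entry of $Dv$. Fix such a product.

*Step 1: the source norm.* Let $Df\otimes Dg$ be the list of products of an entry of $Df$ with an entry of $Dg$. By (5), (8) and (9),

$$\|Df\otimes Dg\|_s\lesssim s^{-3/2}\|\rho D^2u\|_s\|D^2v\|_s\lesssim M^2s^{-5/4}.\tag{11}$$

This bounds $D(fg)$. It also bounds every term of $D^2(fg)$, except those in which two derivatives fall on the same factor. For these, (7), (8) and (9) give

$$\|g\,D^2f\|_s+\|f\,D^2g\|_s\lesssim s^{-1}\cdot M\cdot Ms^{1/4}=M^2s^{-3/4}.$$

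Integrating in $s$, we obtain $[fg]\lesssim M^2$.

*Step 2: the divergence form.* Put

$$J^0=g\,\partial_tf-f\,\partial_tg,\qquad J^i=f\,\partial_ig-g\,\partial_if .$$

Green's identity $\partial_\alpha J^\alpha=g\,Pf-f\,Pg$ says that

$$fg=\partial_\alpha J^\alpha+R,\qquad R=f\,(P+1)g-g\,Pf .\tag{12}$$

By (11), $\|J\|_s\lesssim M^2s^{-5/4}$. By (6) and (8),

$$\|tR\|_s\lesssim M\big(\|D(P+1)v\|_s+\|DPu\|_s\big).$$

The definition of $M$ now gives

$$\int_1^\infty\big(\|J\|_s+\|tR\|_s\big)\,ds\lesssim M^2 .$$

*Step 3: the forcing.* On the compact set $K\cap\{t\le4\}$ we have $1\le s\le4$ and $\rho^{-1}\le4$. Since $ds\,dx=\rho^{-1}dt\,dx$, the Cauchy–Schwarz inequality gives

$$[h_0]+[h_1]+\int_1^\infty\|th_0\|_s\,ds\lesssim\int_1^4\|D^2h\|_s\,ds\lesssim\|h\|_{H^4(\mathbb R^4)} .$$

Steps 1 and 3 bound $[PU]+[(P+1)V]$. Steps 2 and 3 bound $\sup_s\|\rho U\|_s$ by Lemma 3, with $h_0$ included in the remainder. ∎

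## 5. Proof of the theorem

It remains to pass from Proposition 4 to the Cauchy problem. We do so by Picard iteration, which avoids any need for a local theory on hyperboloids.

**Local theory.** Write $w=(u,v)$. We use the following standard facts; see [4, Chapter 6] or [9, Chapter I].

- Problem (1) has a unique maximal solution $w\in C([2,T_*);H^{N+1})\cap C^1([2,T_*);H^N)$, and it is supported in $K$.
- If $T_*<\infty$, then $Dw$ is unbounded on $[2,T_*)\times\mathbb R^3$.
- If $\varepsilon$ is small, then $T_*>3$ and, with constants independent of $N$,

$$\|w\|_{H^5((2,3)\times\mathbb R^3)}+\sup_{[2,3]\times\mathbb R^3}|Dw|\lesssim\varepsilon .\tag{13}$$

These facts hold for any nonlinearity quadratic in $Dw$. They follow from the energy inequality on slices $t=\text{const}$ and the estimate $\|fg\|_{H^k}\lesssim\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}$. The higher time derivatives in (13) are read off from the equations.

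**Replacing the data by a forcing term.** Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le9/4$ and $\chi=1$ for $t\ge11/4$. Then $\tilde w=(\tilde u,\tilde v)=\chi w$ has zero Cauchy data and solves

$$P\tilde u=B_0(D\tilde u,D\tilde v)+h_0,\qquad(P+1)\tilde v=B_1(D\tilde u,D\tilde v)+h_1,\tag{14}$$

where

$$h_0=2\chi'\partial_tu+\chi''u+\chi B_0(Du,Dv)-B_0(D\tilde u,D\tilde v),$$

$$h_1=2\chi'\partial_tv+\chi''v+\chi B_1(Du,Dv)-B_1(D\tilde u,D\tilde v).$$

The pair $h$ is supported in $K\cap\{9/4\le t\le11/4\}$, and we extend it by zero. Since $H^4((2,3)\times\mathbb R^3)$ is an algebra, (13) gives $\|h\|_{H^4(\mathbb R^4)}\lesssim\varepsilon$.

For $n\ge1$, let $h^{(n)}$ be the convolution of $h$ with a nonnegative mollifier supported in $\{|x|\le t\le1/n\}$. The components of $h^{(n)}$ lie in $\mathcal C$ and vanish for $t\ge4$. Also $\|h^{(n)}\|_{H^4}\lesssim\varepsilon$, and $h^{(n)}\to h$ in $L^2(\mathbb R^4)$.

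**Iteration.** Set $w^{(0)}=0$. Let $w^{(n)}=(u^{(n)},v^{(n)})$ be the solution $(U,V)$ of the linear system (10), with $w^{(n-1)}$ and $h^{(n)}$ on the right-hand side. Proposition 4 gives

$$M(w^{(n)})\le C_1\big(\varepsilon+M(w^{(n-1)})^2\big),$$

where $C_1$ depends only on $B_0,B_1$. If $4C_1^2\varepsilon\le1$, induction gives $M(w^{(n)})\le2C_1\varepsilon$ for every $n$. By (8) and Lemma 2,

$$st^{1/2}|Du^{(n)}|+t^{3/2}|Dv^{(n)}|\lesssim\varepsilon\qquad\text{on }K,\tag{15}$$

uniformly in $n$.

**Passing to the limit.** Fix $T<T_*$. For $2\le t\le T$, put

$$d_n(t)=\|D(w^{(n)}-\tilde w)(t)\|_{L^2(\mathbb R^3)} .$$

On this time interval, $Dw^{(n)}$ and $D\tilde w$ are uniformly bounded and supported in a fixed compact set. In particular, the $d_n$ are uniformly bounded.

Subtract (14) from the equations for $w^{(n)}$. Apply the energy inequality on slices $t=\text{const}$, and bound the undifferentiated difference by integrating its time derivative. This gives

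$$d_n(t)\le C_T\int_2^td_{n-1}(\tau)\,d\tau+C_T\|h^{(n)}-h\|_{L^2(\mathbb R^4)} .$$

By the reverse Fatou lemma, the bounded function $d=\limsup_nd_n$ satisfies $d(t)\le C_T\int_2^td(\tau)\,d\tau$. Gronwall's inequality gives $d=0$.

For each $t$, a subsequence of $Dw^{(n)}(t)$ therefore converges almost everywhere to the continuous function $D\tilde w(t)$. So (15) holds for $\tilde w$ at all times $t<T_*$, with a constant independent of $T$. Since $w=\tilde w$ for $t\ge3$, and (13) covers $2\le t\le3$, we conclude that

$$st^{1/2}|Du|+t^{3/2}|Dv|\lesssim\varepsilon\qquad\text{on }K\cap\{t<T_*\}.$$

In particular $Dw$ is bounded, so $T_*=\infty$. Finally, $s^2\ge t(t-|x|)$ gives $st^{1/2}\ge t\,(t-|x|)^{1/2}$, and (2) follows. ∎
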